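# Optimal logical error rates of central-spin processors and their comparison with quasi-linear layouts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far quantum error correction can lower the logical error rate of a central-spin processor, such as a nitrogen-vacancy center in diamond, when code, circuit and decoder are chosen freely. Suppose that each operation lasts a time $\tau$ and addresses at most $w$ nuclear spins in a predetermined order, and that the spins dephase in a time $T_\varphi$. The optimal logical error rate is then $\exp[-(\tfrac14\ln^22+o(1))\,wT_\varphi/\tau]$. A phase-flip repetition code on about $0.35\,wT_\varphi/\tau$ spins attains it, and further spins do not help. With spin relaxation and small gate errors, the optimal exponent remains proportional to the ratio of coherence time to gate time. An error floor persists even if arbitrary gates on the entire register are combined with feed-forward. The advantage that multi-qubit gates give the central-spin layout in small circuits therefore does not extend to large codes, where a quasi-linear processor below threshold outperforms every central-spin protocol.

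## 1. Introduction

Quantum error correction (QEC) allows imperfect qubits to store information for much longer than their coherence time [1, 2]. It has been realized on solid-state platforms of very different design. Superconducting processors couple neighbouring qubits and drive many pairs at once [3]. In a nitrogen-vacancy (NV) center, a single electron spin mediates every entangling gate and every readout of the surrounding nuclear spins [4–6].

Finsterhoelzl and Burkard compared the two layouts by transpiling three-qubit repetition codes to both and simulating them with a calibrated error model [7]. The quasi-linear layout performed better for a short circuit with post-processing. The central-spin layout performed better for unitary correction, which uses its native multi-qubit gates, and they suggested that this advantage carries over to other codes with such operations. A comparison of individual circuits cannot decide this, since another code or transpilation might change the ranking.

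Here we optimize over all codes, circuits and decoders. Our main result is the exact leading exponent of the best logical error rate of a dephasing central-spin register. We also identify a code that attains it, find its optimal length, and bound what multi-qubit gates can add. All results are analytical.

It has long been known that a threshold requires parallel gates [8], and a quantitative version for many logical qubits was given in [9]. These works do not determine the error rate that a serial device can reach. Wan *et al* proposed a scheme with one active qubit and two delay lines, and found by argument and simulation an error rate exponentially small in $\sqrt{T_2/\tau}$ [10]. Optimal distances and measurement intervals have been studied for the surface code [11, 12]. The general limits of [13, 14] become weaker as qubits are added, while the size-independent floor of [15] concerns stabilizer codes with a global recovery applied at a constant rate.

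The closest result is that of Baumann, Stein and Linnhoff-Popien [16]. With one reset per step, arbitrary unitaries and no feedback, it bounds the logarithm of the memory lifetime by $O((T_1/\tau)^2)$. They leave the true exponent and the role of feedback open. Table 1 compares our bounds with the earlier ones.

**Table 1.** Logarithm of the best lifetime of a logical qubit, counted in steps, on a register with $N$ nuclear spins. Only leading terms are shown. The last entry assumes comparable $T_1$ and $T_2$ and a small fixed error of state preparation and measurement (SPAM).

| Setting | Earlier results | This paper |
|---|---|---|
| Width $w$, dephasing, fixed schedule | at most $O(N)$ at fixed noise [13] | $0.120\,wT_\varphi/\tau$ |
| Width $w$, dephasing, adaptive schedule | as above | between $0.120$ and $0.206$ times $wT_\varphi/\tau$ |
| Two-qubit gates with general Pauli errors | order $\sqrt{T_2/\tau}$ reached with delay lines [10] | $\Theta(T_2/\tau)$ |
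| Arbitrary gates, unitary correction | $O((T_1/\tau)^2)$ [16] | $O((T_1/\tau)\ln(T_1/\tau))$ |
| Arbitrary gates, feed-forward | at most $O(N)$ at fixed noise [13] | $\Theta(T_1/\tau)$ |

Section 2 defines the processors and the noise. Section 3 states the results, and section 4 concludes. The proofs are given in the appendices.

## 2. Model and Methods

### 2.1. Quantum processors

The register consists of one electron spin and $N$ nuclear spins. It is operated in steps of duration $\tau$, each made of one operation followed by one layer of noise. Measurement outcomes are kept in a noiseless classical record, on which later operations may depend. We consider two sets of operations.

**Operations of width $w$.** In each step, an arbitrary quantum instrument acts on the electron and on at most $w$ nuclear spins, which we call *addressed*. The instrument may contain any gates, readouts and resets on these spins, together with their errors. The schedule is *fixed* if the addressed spins of every step are chosen in advance, although the instruments may still depend on the record. Otherwise it is *adaptive*.

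**Unrestricted gates.** Each step contains at most one reset of the electron. Arbitrary unital channels on the whole register may be applied before and after it, which includes every multi-qubit controlled gate. We distinguish two modes.

- *Unitary correction:* nothing is recorded, and the reset may be perfect.
- *Feed-forward:* the electron is measured before it is reset. A bit flip occurs with probability $0<p_{\rm spam}\le1/2$ before the measurement, and independently after the reset. This mode includes post-processing.

### 2.2. Error model

We use Markovian amplitude and phase damping. In [7] the damping is attached to the gates, whereas here it also acts on spins that are waiting. Let $T_1$ and $T_2$ be the nuclear relaxation and coherence times, and set

$$\frac1{T_\varphi}=\frac1{T_2}-\frac1{2T_1},\qquad \varepsilon=\frac{\tau}{T_\varphi},\qquad \gamma=\frac{\tau}{T_1}.\tag{1}$$

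In each layer, every spin independently suffers a phase flip $Z$ with probability $(1-e^{-\varepsilon})/2$, followed by relaxation. The relaxation channel commutes with conjugation by $Z$. The electron is at least as noisy as a nucleus, and we count its excess noise as part of the operations.

In section 3.1 the relaxation may be towards any temperature, which includes the zero-temperature damping of [7]. In sections 3.3 and 3.4 we take $T_2\le T_1$ and relaxation towards the maximally mixed state, as is appropriate for nuclear transition energies far below the thermal energy. A noise layer is then a depolarizing channel that shrinks each Bloch vector by $e^{-\gamma}$, followed by additional dephasing.

### 2.3. Logical error and lifetime

A protocol consists of an ideal encoding of one qubit, $S$ noisy steps, and an ideal decoding with access to the record. Its logical error $P_L(S)$ is the entanglement infidelity. This is the probability that a Bell pair, one half of which was stored, fails the projective test onto its original state.

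The optimal lifetime $S^*$ is the largest $S$ for which some protocol has $P_L(S)<1/100$. Our bounds grow linearly in $S$ while they are small, so they also bound the logical error rate per step.

## 3. Results

### 3.1. Error floor for arbitrary codes

The electron can attend to only $w$ nuclei per step. A long code therefore leaves each spin waiting for a long time, while a short code has little redundancy. The following bound shows that no protocol escapes this trade-off.

**Result 1.** *Let $0<\varepsilon\le1$. Put $c=\frac14\ln^22$ for fixed schedules and $c=\pi^2/48$ for adaptive schedules, and define*

$$h=\Big\lceil\frac4\varepsilon\ln\frac{8w}\varepsilon\Big\rceil,\qquad M=h\big(1+\lceil1/\varepsilon\rceil\big),\qquad \eta=\frac\varepsilon2\exp\Big(-\frac{cw}\varepsilon-3\sqrt{\frac w\varepsilon}-w\Big).\tag{2}$$

*Every protocol of width $w$ satisfies*

$$P_L(S)\ge\frac15\big[1-(1-\eta)^K\big],\qquad K=\Big\lfloor\frac SM\Big\rfloor-\Big\lceil\frac{\ln N}{\varepsilon M}\Big\rceil,\tag{3}$$

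*whenever $K\ge0$. In particular, $S^*\le\varepsilon^{-1}\ln N+M/\eta$.*

The proof is in appendix A. The register size enters only through the time $\varepsilon^{-1}\ln N$ in which the ideal initial encoding dephases. After that time, logical errors accumulate at a rate that is bounded below independently of $N$.

The constant has a simple origin. The phase flip accumulated during a wait of $L$ steps can imitate a fair coin at a cost $f(L\varepsilon)$ in log-likelihood, where

$$f(x)=-\tfrac12\ln(1-e^{-2x}).\tag{4}$$

If this happens on all spins at once, the stored entanglement is lost. Each step starts at most $w$ waits, and a wait of length $L$ contributes to the cost at $L$ different times. The time-averaged cost is therefore at most $w\max_L Lf(L\varepsilon)$, and

$$\max_{x>0}\,xf(x)=\tfrac14\ln^22,\qquad\text{attained at }x=\tfrac12\ln2.\tag{5}$$

### 3.2. Performance of the phase-flip code

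We now neglect relaxation and store $\alpha|{+}\rangle^{\otimes n}+\beta|{-}\rangle^{\otimes n}$ in $n$ nuclear spins. The electron visits them in cyclic order, with $w$ visits per step. A visit consists of four operations:

1. a CNOT from the electron to the visited spin;
2. a measurement of the electron in the $X$ basis;
3. a reset of the electron to $|{+}\rangle$;
4. a second CNOT to the same spin.

The second half of one visit and the first half of the next measure a stabilizer $X_jX_{j+1}$. The outcomes are decoded at the end by minimum-weight matching, so no feed-forward is needed. Dephasing and SPAM errors of the electron flip each outcome independently, with probability at most $q\in(0,1/2)$.

**Result 2.** *Let $n\ge2$ be a multiple of $w$, and choose $0<z<r<1$ with $z^2\ge1-e^{-2n\varepsilon/w}$. Define*

$$A=\frac r{1-r}+\frac{z^2}{r-z^2},\qquad B=\frac{2\zeta}{1-\zeta},\qquad \zeta=2\sqrt{q(1-q)}.\tag{6}$$

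*If $AB<1$, then*

$$P_L(S)\le(wS+n+1)\,\frac{(1+A)(1+B)}{1-AB}\,\Big(\frac zr\Big)^n.\tag{7}$$

The proof is in appendix B. To meet the floor of Result 1, take

$$n=n^*=w\Big\lfloor\frac{\ln2}{2\varepsilon}\Big\rfloor,\qquad z=\frac1{\sqrt2},\qquad r=1-\delta,\qquad\delta=12\sqrt q.\tag{8}$$

For $\delta\le1/4$ we have $A\le5/(4\delta)$ and $B\le8\delta/23$. Thus $AB\le10/23$, and (7) gives

$$P_L(S)\le\frac{wS+n^*+1}{4\sqrt q}\,\big[\sqrt2\,(1-12\sqrt q)\big]^{-n^*}.\tag{9}$$

Combining (9) with Result 1 yields our main result. *For pure dephasing with $q=O(\varepsilon)$, fixed $w$, fixed schedules and $n^*\le N\le e^{1/\varepsilon}$,*

$$\boxed{\;\ln S^*=\frac{\ln^22}{4}\,\frac{wT_\varphi}{\tau}+O\Big(\sqrt{T_\varphi/\tau}\Big)\;}\qquad(\tau/T_\varphi\to0).\tag{10}$$

No code, whether of stabilizer type or not, has a larger leading exponent than the repetition code of length $n^*$. At the optimum, each spin waits until its flip probability reaches $(1-2^{-1/2})/2\approx14.6\%$. Adaptive schedules can raise the exponent by at most a factor $\pi^2/(12\ln^22)<1.72$.

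A readout error of the size reported in [7] changes only the constant. For $q=0.02$, the choice $z=1/4$, $r=1/2$ gives $A=8/7$ and $B=7/9$. Hence $P_L(S)\le35\,(wS+n+1)\,2^{-n}$ for $n=w\lfloor\ln(16/15)/2\varepsilon\rfloor$, which corresponds to an exponent $0.022\,w/\varepsilon$.

### 3.3. Results for unrestricted multi-qubit gates

Result 1 becomes weak when $w$ grows with the register, as it does for electron rotations conditioned on all nuclei. A second bottleneck then remains, because all entropy must leave through the electron.

**Result 3.** *Let $m=\lceil\ln2/2\gamma\rceil$ and $t_0=\lceil\gamma^{-1}\ln(N+1)\rceil$. Put $\kappa=(em)^{-m}$ for unitary correction and $\kappa=(2p_{\rm spam})^{2m}$ for feed-forward. For $S\ge t_0$, every protocol with unrestricted gates satisfies*

$$P_L(S)\ge\min\Big\{\frac1{100},\ \Big\lfloor\frac{S-t_0}{m}\Big\rfloor\,\kappa^2\,2^{-26-8/\gamma}\Big\}.\tag{11}$$

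For $N\le e^{1/\gamma}$ this gives $\ln S^*=O(\gamma^{-1}\ln\gamma^{-1})$ under unitary correction. With feed-forward and fixed $p_{\rm spam}$, it gives $\ln S^*=O(\gamma^{-1})$.

The proof in appendix C combines a bound on the purity of the register with reverse hypercontractivity, as does [16]. There the inequality is applied to a single noise layer, which leads to the exponent $O(\gamma^{-2})$. We carry it through $m$ layers and the resets between them. Feed-forward can be included because a record that reveals the logical bit destroys the logical phase.

### 3.4. Codes correcting all errors

The repetition code leaves bit flips uncorrected. An exponent linear in the coherence time can nevertheless be reached when all errors are present.

**Result 4.** *There are constants $p_0,c_0,C>0$ with the following property. Suppose that each two-qubit gate, readout and reset independently suffers a Pauli fault with probability at most $p_0$, including the electron noise in that step. Then a protocol with $w=1$, $N=O(T_2/\tau)$ and the electron as its only ancilla achieves*

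$$P_L(S)\le C\,S\,e^{-c_0T_2/\tau}.\tag{12}$$

This follows by applying a known counting argument [17, 18] to good quantum low-density parity-check codes [19, 20], see appendix D. A related statement for parallel hardware is proved in [21].

Result 4 shows that our floors have the correct order. Since $T_\varphi\le2T_2$, Results 1 and 4 give $\ln S^*=\Theta(T_2/\tau)$ at fixed width. If $T_1/T_2$ is bounded, Result 3 gives the same order for unrestricted gates with feed-forward and a small fixed SPAM error.

### 3.5. Comparison of the two layouts

Equation (10) depends on the gate set only through $w/\tau$. Operations of width $w$ and duration $\tau_w$ can therefore improve on operations of width one and duration $\tau_1$, at leading order, only if

$$\tau_w<w\,\tau_1.\tag{13}$$

The number of CNOT gates that a native multi-qubit gate replaces, which decides the comparison in [7], does not enter the optimum.

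A chain with parallel nearest-neighbour gates and resets has a threshold for general noise [2]. Below it, the logical error rate tends to zero as the chain grows, and so falls below the floors (3) and (11). For dephasing, the repetition code on a chain has an error rate decaying as $e^{-an}$, with $a>0$ independent of $n$ [22]. A chain of $O(w/a\varepsilon)$ qubits then already beats every central-spin protocol of width $w$.

For orientation, the room-temperature register in [7] has $T_\varphi\approx0.9\,$ms. Setting $w=1$ and equating $\tau$ with its gate times, which range from $0.15\,$ms to $1\,\mu$s, gives $n^*$ between 2 and about 310. These lengths are optimistic, since a visit contains two gates and a readout.

## 4. Conclusions

We have bounded the logical error rate of central-spin processors over all codes, circuits and decoders. For dephasing and fixed schedules, the optimal exponent is $\frac14\ln^22\;wT_\varphi/\tau$, and a repetition code of known length attains it. Multi-qubit gates help only through the number of spins addressed per unit time. Even unrestricted gates leave an error floor, which a quasi-linear processor below threshold does not have.

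The matching of the bounds is asymptotic and assumes Markovian noise. It does not contradict the ranking found in [7] for particular small circuits. The exact constants for adaptive schedules and for general gate errors remain open. So does the extent to which unrestricted gates can exploit $T_1\gg T_2$.

## Appendix A. Error floor at bounded width

We compare the true noise with a modified noise that breaks entanglement. Such changes of measure go back to classical coding bounds [23] and were used for dephasing channels in [24]. Entanglement-breaking events were used to limit memories in [13, 14].

### A.1. Windows and waits

Divide the steps into windows of length $M$. From (2) and $\ln x\le x/e$ we have $h\le15w/\varepsilon^2$ and $M\le45w/\varepsilon^3$. Therefore

$$e^{-\varepsilon h}\le(\varepsilon/8w)^4\le2^{-12},\qquad wMe^{-\varepsilon h}<1/90.\tag{A.1}$$

In each window we select a *cut* $t_*$ with $h\le t_*\le M$, counted from the start of the window. A nuclear spin is *recent* if it is addressed in steps $1,\dots,t_*$ of the window, and *old* otherwise.

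The *wait* of a recent spin is the run of noise layers that begins after its last operation up to step $t_*$. It ends at the next operation on that spin or at the end of the window, whichever comes first. Every wait contains layer $t_*$.

Phase flips on a waiting spin commute with everything that happens during the wait, so only their parity matters. We may draw this parity when the wait ends and its length $L$ is known. It is even ($\sigma=1$) or odd ($\sigma=-1$) with probability $(1+\sigma e^{-L\varepsilon})/2$.

Let $\mathbb P$ be the joint law of the record, these parities, the electron's phase flips at the cuts, and the outcome of the final Bell test. Let $\mathbb Q_k$ be the law obtained when the parities and the electron's flip $\sigma_e$ in window $k$ are replaced by fair coins. With $g(x)=\operatorname{artanh}e^{-x}$, we have $\ln(1+\sigma e^{-x})=-f(x)+\sigma g(x)$. The likelihood ratio is thus

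$$\ell_k=\frac{d\mathbb P}{d\mathbb Q_k}=(1+\sigma_ee^{-\varepsilon})\prod_i(1+\sigma_ie^{-L_i\varepsilon})\ge\frac\varepsilon2\exp\Big[-\sum_if(L_i\varepsilon)+\sum_i\sigma_ig(L_i\varepsilon)\Big],\tag{A.2}$$

where $i$ runs over the waits of window $k$. We write $H_k$ for the values of all the above variables before window $k$.

### A.2. The likelihood ratio is rarely small

To verify (5), put $u=e^{-2x}$, so that $4xf(x)=\ln u\,\ln(1-u)$. This is symmetric about $u=1/2$, and its derivative has the sign of $(1-u)\ln(1-u)-u\ln u$. The latter function is concave on $[0,1/2]$ and vanishes at both ends. The maximum is therefore at $u=1/2$.

We claim that the cut can be chosen so that, for every record,

$$\sum_if(L_i\varepsilon)\le cw/\varepsilon+w.\tag{A.3}$$

*Fixed schedules.* At most $wM$ runs of layers begin with an operation in the window. A run of length $L$ is a wait for at most $L$ choices of the cut. By (5), the average of the sum over all admissible cuts is at most

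$$\frac{wM}{M-h}\,\frac c\varepsilon\le(1+\varepsilon)\frac{cw}\varepsilon.$$

Some cut therefore satisfies (A.3).

*Adaptive schedules.* Take $t_*=h$. Waits that reach the end of the window have $L>h$. Since $f(x)\le e^{-2x}$ for $e^{-2x}\le1/2$, they contribute less than $1/90$ in total by (A.1).

Any other wait has $L=a+b-1$, where $a\ge1$ counts its layers up to and including the cut, and $b\ge1$ those from the cut on. Each value of $a$, and each value of $b$, occurs at most $w$ times. As $f$ is convex,

$$f(L\varepsilon)\le\tfrac12f((2a-1)\varepsilon)+\tfrac12f((2b-1)\varepsilon).$$

These waits therefore contribute at most

$$w\sum_{j\ge1}f((2j-1)\varepsilon)\le\frac w{2\varepsilon}\int_0^\infty f(x)\,dx=\frac{\pi^2w}{48\,\varepsilon},$$

where we used convexity once more. This proves (A.3).

Now order the waits by their end. Under $\mathbb Q_k$, each $L_i$ is known before the fair sign $\sigma_i$ is drawn, so $\sum_i\sigma_ig(L_i\varepsilon)$ is a martingale. At most $w$ waits begin in each step, and $g$ is decreasing. The variance is thus at most

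$$w\sum_{a\ge1}g(a\varepsilon)^2\le\frac w\varepsilon\int_0^\infty g(x)^2dx=\frac{7\zeta(3)}8\,\frac w\varepsilon<1.06\,\frac w\varepsilon,$$

where $\zeta(3)$ is Apéry's constant. Chebyshev's inequality, (A.2) and (A.3) give

$$\mathbb Q_k(\ell_k\ge\eta\mid H_k)\ge3/4.\tag{A.4}$$

### A.3. The modified noise breaks entanglement

Call window $k$ *usable* if it is complete and $(k-1)M\ge\varepsilon^{-1}\ln N$. There are $K$ usable windows. Fix one, and condition on $H_k$ and on the record up to its cut. Under $\mathbb Q_k$, the electron and all recent spins are completely dephased at the cut.

Consider an old spin that was last addressed in window $j<k$. Its noise layers from the start of window $j+1$ to the cut belong to no wait and have not influenced the record. They are thus independent of the conditioning, and there are at least $(k-j-1)M+h$ of them. For each $j$ there are at most $wM$ such spins. A spin that was never addressed has at least $(k-1)M+h$ such layers.

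The phase flips of $L$ layers act as complete dephasing with probability $1-e^{-L\varepsilon}$, and as the identity otherwise. By (A.1), the probability that some old spin escapes complete dephasing is at most

$$\frac{wMe^{-\varepsilon h}}{1-e^{-\varepsilon M}}+Ne^{-\varepsilon(k-1)M-\varepsilon h}<\frac1{32}.$$

If none escapes, the register and the record are classical, and hence separable from the reference qubit. The Bell test then fails with probability at least $1/2$. Therefore $\mathbb Q_k(\text{fail}\mid H_k)\ge31/64$, and with (A.4),

$$\mathbb Q_k(\text{fail},\ \ell_k\ge\eta\mid H_k)\ge15/64>1/5.\tag{A.5}$$

### A.4. Accumulation over windows

If a usable window has $\ell_k\ge\eta$, *mark* it with probability $\eta/\ell_k$, using fresh randomness that the protocol never sees. For any event $F$ determined by the process and the earlier marks,

$$\mathbb P(F,\ k\text{ marked})=\eta\,\mathbb Q_k(F,\ \ell_k\ge\eta).$$

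Given the past, a window is therefore marked with probability at most $\eta$. By (A.5), it is marked and the test fails with probability at least $\eta/5$. Summing over the position of the first mark gives

$$P_L(S)\ge\frac\eta5\sum_{i=0}^{K-1}(1-\eta)^i,$$

which is (3). Finally, $P_L<1/100$ requires $K\eta<0.052$, which gives the stated bound on $S^*$. ∎

## Appendix B. Logical error of the phase-flip code

We use the path counting of Dennis *et al* [22], with weights chosen so that the count does not lose the leading exponent.

Number the visits by $k$, so that visit $k$ addresses spin $k\bmod n$. The encoder performs the second half of visit 0. The decoder adds $n+1$ noiseless visits and omits their last CNOT.

Let $v_k$ be the parity of the phase flips on the visited spin since its previous visit, or since the encoding. Let $u_k$ indicate an error in the outcome $y_k$. These error variables are independent, and we set $v_k=u_k=y_k=0$ for $k\le0$. We have $\Pr(u_k=1)\le q$ and $\Pr(v_k=1)\le p$, where $p<1/2$ is defined by $z=2\sqrt{p(1-p)}$. The outcomes obey

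$$y_k\oplus y_{k-n}=v_k\oplus v_{k-1}\oplus u_k\oplus u_{k-n}.\tag{B.1}$$

Form a graph on the vertices $1,\dots,wS+n+1$. Each $v_k$ with $k\le wS+n$ is an edge $\{k,k+1\}$ of weight $\ln\frac{1-p}p$. Each $u_k$ with $k\le wS+1$ is an edge $\{k,k+n\}$ of weight $\ln\frac{1-q}q$. By (B.1), the decoder knows the boundary of the set $E$ of errors. It selects a set $\hat E$ of minimum weight with this boundary and undoes the corresponding phase flips.

The symmetric difference of $E$ and $\hat E$ is a union of edge-disjoint simple cycles. If a phase flip remains on some spin $j$, one of these cycles $\mathcal C$ contains an odd number of edges $v_k$ with $k\equiv j\pmod n$. Reduced modulo $n$, this cycle winds an odd number of times around the ring of $n$ sites. With a suitable orientation, its numbers of forward and backward $v$-edges therefore satisfy $n_+-n_-\ge n$.

By minimality of $\hat E$, the errors carry at least half of the weight of $\mathcal C$. For a given cycle with $n_u$ edges of type $u$, the Chernoff bound with parameter $1/2$ bounds the probability of this by

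$$z^{n_++n_-}\zeta^{n_u}=\Big(\frac zr\Big)^{n_+-n_-}r^{n_+}\Big(\frac{z^2}r\Big)^{n_-}\zeta^{n_u}\le\Big(\frac zr\Big)^nr^{n_+}\Big(\frac{z^2}r\Big)^{n_-}\zeta^{n_u}.\tag{B.2}$$

It remains to sum $r^{n_+}(z^2/r)^{n_-}\zeta^{n_u}$ over all non-backtracking walks from a given vertex. Such a walk alternates between straight runs of $v$-edges and straight runs of $u$-edges. Summing over the length and direction of one run gives $A$ for the first kind and $B$ for the second. The total is at most

$$(1+A)\sum_{i\ge0}(BA)^i\,(1+B)=\frac{(1+A)(1+B)}{1-AB}.$$

A union bound over the starting vertex proves (7). ∎

## Appendix C. Error floor for unrestricted gates

Let $d=2^{N+1}$. For $X\ge0$, define $\|X\|_p=(d^{-1}\operatorname{Tr}X^p)^{1/p}$ and its limit $\|X\|_0=(\det X)^{1/d}$. We write $\|\cdot\|_{\rm tr}$ for the trace norm and $D(\rho)=\ln d+\operatorname{Tr}\rho\ln\rho$ for the relative entropy to the maximally mixed state. Let $\mathcal D$ be the depolarizing part of a noise layer. We use three published facts.

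1. $D(\mathcal D\rho)\le e^{-\gamma}D(\rho)$ [25].
2. $\|\mathcal DX\|_{p'}\ge\|X\|_p$ if $0\le p'\le p<1$ and $e^{-2\gamma}\le(1-p)/(1-p')$ [26, theorem 4].
3. Unital channels do not decrease $\|X\|_p$ for $0\le p<1$ [26, lemma 8].

### C.1. Evolution over $m$ steps

Fix the record up to some time. Let $\Lambda_x$ be the completely positive map for the next $m$ steps with outcomes $x$. We claim that there are a probability distribution $\pi(x)$ and completely positive maps $V_x$, with $\Lambda_x-V_x$ completely positive, such that for all $X\ge0$

$$\|V_xX\|_0\ge\kappa\,\pi(x)\|X\|_{1/2},\qquad\operatorname{Tr}V_xX\le\pi(x)\operatorname{Tr}X.\tag{C.1}$$

Put $p_i=1-2^{-i/m}$, so that $p_m=1/2$ and $p_0=0$. Since $e^{-2\gamma}\le2^{-1/m}$, fact 2 lets each noise layer lower the index from $p_i$ to $p_{i-1}$ without loss. By fact 3, gates and extra dephasing cause no loss either. Only the resets remain.

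*Unitary correction.* There is a single $x$, and we take $V_x=\Lambda_x$. A reset to a state $\omega$ gives

$$\|\operatorname{Tr}_eX\otimes\omega\|_p=\|\operatorname{Tr}_eX\otimes\mathbb I/2\|_p\,\|2\omega\|_p\ge2^{1-1/p}\|X\|_p.$$

Because $1/p_i-1=(2^{i/m}-1)^{-1}\le m/(i\ln2)$, the product of these factors over $i=1,\dots,m$ is at least $(em)^{-m}$.

*Feed-forward.* Write $s=p_{\rm spam}$. Each outcome of a readout and reset acts as $X\mapsto\operatorname{Tr}_e(EX)\otimes\omega$, with electron operators $E\ge s\mathbb I$ and $\omega\ge s\mathbb I$. This exceeds $2s^2$ times the unital channel $X\mapsto\operatorname{Tr}_eX\otimes\mathbb I/2$ by a completely positive map.

Let $U_x$ be $\Lambda_x$ with every readout and reset replaced by that channel. Let $\pi(x)=2^{-|x|}$, where $|x|\le m$ is the number of readouts. Then $V_x=(2s)^{2m}\pi(x)U_x$ has all the required properties.

### C.2. Entropy of the register

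For the logical input $|a\rangle$, $a\in\{0,1\}$, let $\rho_{a,y}$ be the unnormalized state after step $t$ with record $y$. Its trace is $P_a(y)$. Set $D_t=\sum_yP_a(y)D(\rho_{a,y}/P_a(y))$.

Unital channels do not increase this quantity. A reset raises it by at most $\ln2$, by subadditivity. The same holds for a measurement followed by a reset, because dephasing the electron does not lower the entropy and the outcome carries at most one bit. Fact 1 therefore gives $D_t\le e^{-\gamma}(D_{t-1}+\ln2)$. With $D_0\le(N+1)\ln2$, we obtain

$$D_t\le(1+1/\gamma)\ln2\qquad(t\ge t_0).\tag{C.2}$$

### C.3. Loss of distinguishability

Define

$$\delta_t=\tfrac12\sum_y\|\rho_{0,y}-\rho_{1,y}\|_{\rm tr},\qquad\beta_t=\tfrac12\sum_y|P_0(y)-P_1(y)|.$$

By data processing, $\delta_t$ is non-increasing. Since the record only grows, $\beta_t$ is non-decreasing.

Let $\Phi$ be the full logical channel and $G_{ab}=\langle a|\Phi(|a\rangle\langle b|)|b\rangle$, so that $1-P_L=\frac14\sum_{a,b}G_{ab}$. We have $G_{00}+G_{11}\le1+\delta_S$. Complete positivity gives $|G_{01}|\le\frac12(G_{00}+G_{11})$. Applied to each record separately, it also gives

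$$|G_{01}|\le\sum_y\sqrt{P_0(y)P_1(y)}\le\sqrt{1-\beta_S^2}.$$

It follows that

$$1-\delta_S\le2P_L,\qquad\beta_S\le2\sqrt{P_L}.\tag{C.3}$$

We may assume $P_L\le1/100$. Then $\delta_t-\beta_t\ge0.78$ for all $t\le S$.

Fix $t$ with $t_0\le t\le S-m$. Split $\rho_{0,y}-\rho_{1,y}=W_{0,y}-W_{1,y}$ into its positive and negative parts. Then $\operatorname{Tr}W_{a,y}\le P_a(y)$ and $\sum_y\min_a\operatorname{Tr}W_{a,y}=\delta_t-\beta_t$.

We first remove the large eigenvalues. Let $\mu=4(2+1/\gamma)\ln2$, and let $\Pi_{a,y}$ project onto the eigenvectors of $W_{a,y}$ with eigenvalue above $e^\mu P_a(y)/d$. Its rank is at most $de^{-\mu}$. Data processing under this two-outcome measurement gives $D(\rho)\ge\mu\operatorname{Tr}(\Pi_{a,y}\rho)-\ln2$ for every state $\rho$. By (C.2),

$$\sum_y\operatorname{Tr}\Pi_{a,y}W_{a,y}\le\sum_y\operatorname{Tr}\Pi_{a,y}\rho_{a,y}\le\frac{D_t+\ln2}\mu\le\frac14.$$

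Put $\tilde W_{a,y}=(\mathbb I-\Pi_{a,y})W_{a,y}$ and $b_y=\min_a\operatorname{Tr}\tilde W_{a,y}$. Then

$$\sum_yb_y\ge0.78-\tfrac12>\tfrac14,\qquad\|d\,\tilde W_{a,y}\|_{1/2}\ge\frac{e^{-\mu}b_y^2}{P_a(y)}.\tag{C.4}$$

The second bound uses $\sqrt\lambda\ge\lambda/\sqrt{\lambda_{\max}}$ for each eigenvalue $\lambda$. Records with $b_y=0$ are handled by data processing alone.

Now let $C_a=V_x\tilde W_{a,y}$ and $\bar P_y=\frac12[P_0(y)+P_1(y)]$. The inequality of arithmetic and geometric means, (C.1) and (C.4) give

$$F:=\operatorname{Tr}\sqrt{C_0}\sqrt{C_1}\ge\sqrt{\|dC_0\|_0\|dC_1\|_0}\ge\frac{\kappa\,\pi(x)e^{-\mu}b_y^2}{\bar P_y}.$$

Moreover, $\Sigma:=\operatorname{Tr}(C_0+C_1)\le2\pi(x)\bar P_y$. The Cauchy–Schwarz inequality for $\sqrt{C_0}\pm\sqrt{C_1}$ yields

$$\|C_0-C_1\|_{\rm tr}\le\sqrt{\Sigma^2-4F^2}\le\Sigma-2F^2/\Sigma.$$

Since $\Lambda_xW_{a,y}-C_a\ge0$, the triangle inequality gives

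$$\|\Lambda_x(W_{0,y}-W_{1,y})\|_{\rm tr}\le\operatorname{Tr}\Lambda_x(W_{0,y}+W_{1,y})-\kappa^2\pi(x)e^{-2\mu}\frac{b_y^4}{\bar P_y^3}.$$

We sum over $x$ and $y$. By Jensen's inequality, $\sum_yb_y^4/\bar P_y^3\ge(\sum_yb_y)^4\ge2^{-8}$. Therefore

$$\delta_{t+m}\le\delta_t-\kappa^2\,2^{-25-8/\gamma}.\tag{C.5}$$

Applying (C.5) to $\lfloor(S-t_0)/m\rfloor$ consecutive blocks and using (C.3) proves (11). ∎

## Appendix D. Serial correction of general errors

We use the quantum Tanner codes of [20]. For constants $\Delta$ and $\nu>0$, they form an infinite family of CSS codes of length $n$, positive rate and distance at least $\nu n$. Each check acts on at most $\Delta$ qubits, each qubit lies in at most $\Delta$ checks, and consecutive lengths have bounded ratio.

Keep at most $n$ independent checks. The electron measures them one after another, each by a reset, at most $\Delta$ controlled Pauli gates and a readout. A round takes at most $(\Delta+2)n$ steps. The ideal decoder completes the last round and adds a noiseless one.

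Regard each operation as one fault location, and likewise each uninterrupted wait of a nuclear spin. There are at most $2S+n$ locations. A noise layer causes a Pauli error on a nucleus with probability at most $\tau/T_2$. Choose the largest available $n$ with $(\Delta+2)n\tau/T_2\le p_0$, so that $n=\Theta(T_2/\tau)$. All locations are then faulty independently, with probability at most $p_0$. If no such $n$ exists, (12) holds trivially for large enough $C$.

A *detector* is the parity of two consecutive outcomes of a check, with the first outcome compared to its ideal value. A fault propagates to at most $\Delta$ data qubits. It flips only detectors of checks that meet these qubits, in a bounded number of adjacent rounds. Join two locations if faults at them can flip a common detector. The degree of this graph is at most a constant $R$ depending only on $\Delta$.

The decoder selects a fault configuration $\hat E$ with the fewest locations that reproduces the detectors of the true configuration $E$. Consider a connected component, of size $k$, of the union of their supports. The restrictions of $E$ and $\hat E$ to it flip the same detectors. By minimality, at least $k/2$ of its locations are therefore faulty. Its residual data error has trivial syndrome and weight at most $\Delta k$, so it is a stabilizer unless $k\ge\nu n/\Delta$.

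At most $(eR)^k$ connected sets of size $k$ contain a given location. With $p_0=(4eR)^{-2}$, we obtain

$$P_L(S)\le(2S+n)\sum_{k\ge\nu n/\Delta}(eR)^k\,2^k\,p_0^{k/2}\le2(2S+n)\,2^{-\nu n/\Delta},$$

which implies (12). ∎
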